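\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{indentfirst}
\usepackage{array,booktabs,tabularx}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ax}[1]{\langle #1\rangle_x}
\newcommand{\az}[1]{\langle #1\rangle_z}
\newcommand{\jb}[1]{\langle #1\rangle}

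\begin{document}

\title{A short proof of global stability and sharp decay for the two-dimensional primitive equations without thermal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Luo and Wang recently showed that a stably stratified rest state of the two-dimensional viscous primitive equations without thermal diffusion is stable under small periodic \(H^s\) perturbations, for every integer \(s\ge4\). They also found the terminal temperature and the sharp rates of convergence. We give a short, self-contained proof of their three theorems. It rests on one observation: the nonlinearity \(\cN\) is small relative to the linearized operator \(\cA\), in the sense that \(\|\cN(U)\|_{H^r}\le C\|U\|_{H^s}\|\cA U\|_{H^r}\) for \(-1\le r\le s-1\). An explicit Lyapunov functional of the linear system therefore decreases along small nonlinear solutions. This makes the vertical velocity integrable in time with values in \(H^{s-1}\), and the top-order estimate closes by the Leibniz rule. No spectral decomposition is needed, and the continuity argument involves a single quantity. The sharp rates for the velocity and the pressure are obtained in wider ranges of Sobolev norms than before.
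\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Primitive equations; stable stratification; global stability; Lyapunov functional; sharp decay.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
35B35, 35B40, 35Q35, 35Q86, 76D50.

\section{Introduction}

The primitive equations are the standard model for thin layers of ocean or atmosphere, in which the pressure is hydrostatic. Their analysis goes back to Lions, Temam, and Wang \cite{LTW}, and with full viscosity and thermal diffusion they are globally well posed even in three dimensions \cite{CaoTiti}. When the temperature does not diffuse, it can relax only by driving a flow that viscosity then damps.

We study this mechanism near the rest state with temperature \(T_0+\gamma z\), \(\gamma>0\). The perturbations of the velocity \(u=(v,w)\), the temperature \(\theta\), and the pressure \(p\) are real functions on \(\Omega=\mathbb T_x\times\mathbb T_z\), with periods \(L_x,L_z\). They satisfy
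\begin{equation}\label{eq:PE}
\left\{
\begin{aligned}
 &v_t+u\cdot\nabla v-\mu_xv_{xx}-\mu_zv_{zz}+p_x=0,\\
 &\theta_t+u\cdot\nabla\theta+\gamma w=0,\\
 &p_z=g\beta\theta,\qquad v_x+w_z=0,
\end{aligned}
\right.
\end{equation}
where \(g,\beta,\mu_x,\mu_z>0\). Write \(\az\cdot\), \(\ax\cdot\), and \(\jb\cdot\) for the means in \(z\), in \(x\), and over \(\Omega\). Let \(\partial_z^{-1}f\) be the primitive of \(f-\az f\) with zero vertical mean. Periodicity of \(p\) forces \(\az\theta=0\), and we normalize \(\az v=0\) and \(\jb p=0\). The vertical means of the two evolution equations then determine \(w\) and \(p\):
\begin{equation}\label{eq:diag}
\begin{gathered}
 w=w^0+\bar w,\qquad w^0=-\partial_z^{-1}v_x,\qquad
 \bar w=\az w=-\gamma^{-1}\partial_x\az{v\theta},\\
 p=g\beta\partial_z^{-1}\theta-\az{v^2}+\jb{v^2}.
\end{gathered}
\end{equation}
In particular, \(w\) has one derivative less than \((v,\theta)\).

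For the non-hydrostatic Boussinesq equations, relaxation without scalar diffusion was studied in \cite{DWZZ,TWZZ}. Jang and Kim \cite{JangKim} obtained sharp rates in a stress-free strip, and Park \cite{ParkB} treated the no-slip channel by an energy method. Convergence to the vertical rearrangement of the initial density is also known for the Stokes--transport system \cite{DGL,ParkS}, the porous medium equation \cite{ParkS,BJPW}, and the damped Boussinesq system \cite{BC}.

For \eqref{eq:PE}, Luo, Wang, and Du \cite{LWD} proved local well-posedness under strict stratification. Building on this, Luo and Wang \cite{LW} proved global stability, identified the limit, and found the optimal rates. Fan, Luo, Mao, and Wang \cite{FLMW} obtained related \(H^4\) results for a three-dimensional model in a no-slip channel. To our knowledge, the only proof for the doubly periodic problem is that of \cite{LW}. It combines a slow--fast spectral decomposition, Duhamel bounds in Wiener algebras, weighted product estimates, and a term-by-term commutator analysis with a separate treatment of \(s=4\). These are joined in a bootstrap on five quantities. Our purpose is to reach the same conclusions by a much shorter route.

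Fix an integer \(s\ge4\), and write \(\|\cdot\|_r\) for the norm of \(H^r=H^r(\Omega)\). Functions of one variable are regarded as functions on \(\Omega\). A \emph{strong solution} on \([0,T]\) is a pair \(U=(v,\theta)\in C([0,T];H^s)\), with zero vertical means and \(v\in L^2(0,T;H^{s+1})\), that solves \eqref{eq:PE}--\eqref{eq:diag}. The equations then give \(v_t\in L^2(0,T;H^{s-1})\) and \(\theta_t\in C([0,T];H^{s-1})\). Put
\[
 \Theta=\theta-\ax\theta,\qquad \eps=\|v_0\|_s+\|\theta_0\|_s.
\]
Let \(\cM\) be the Fourier multiplier whose symbol at the frequency \((k,m)\) is
\[
 \frac{g\beta\gamma\,k^2}{(\mu_xk^2+\mu_zm^2)\,m^2}\quad(m\ne0),\qquad 0\quad(m=0).
\]
All constants depend only on \(s\), the physical parameters, and the periods. The following three theorems contain Theorems~1.1--1.3 of \cite{LW}.

\begin{theorem}[Global stability]\label{thm:1}
There are \(\eps_{\mathrm g},C>0\) such that each real datum \((v_0,\theta_0)\in H^s\times H^s\) with zero vertical means and \(\eps\le\eps_{\mathrm g}\) has exactly one global strong solution. Moreover:
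\begin{enumerate}
\item[\textup{(i)}] One has \(\gamma+\theta_z\ge\gamma/2\) at all times, and
\begin{gather}
 \sup_{t\ge0}\|U(t)\|_s^2+\int_0^\infty\bigl(\|v\|_{s+1}^2+\|\cM^{1/2}\Theta\|_s^2\bigr)\dd t\le C\eps^2,\label{eq:T1a}\\
 \int_0^\infty\bigl(\|\nabla v\|_{L^\infty}+\|w^0\|_{W^{2,\infty}}+\|\bar w\|_{W^{2,\infty}}+\|w\|_{s-1}\bigr)\dd t\le C\eps.\label{eq:T1b}
\end{gather}
\item[\textup{(ii)}] There is a unique \(S_\infty\in H^s(\mathbb T_z)\) such that, with \(p_\infty=g\beta\partial_z^{-1}S_\infty\in H^{s+1}(\mathbb T_z)\) and for every \(0\le r<s\),
\begin{equation}\label{eq:T1c}
 \|v(t)\|_s+\|w(t)\|_{s-1}+\|\theta(t)-S_\infty\|_r+\|p(t)-p_\infty\|_r\longrightarrow0\qquad(t\to\infty).
\end{equation}
It has zero mean, \(\|S_\infty\|_s\le C\eps\), and \(\gamma+S_\infty'\ge\gamma/2\), and \((v,w,\theta,p)=(0,0,S_\infty,p_\infty)\) is an equilibrium. Finally,
\begin{equation}\label{eq:T1d}
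 S_\infty=\ax{\theta_0}-\partial_z\int_0^\infty\ax{w\Theta}\dd t,\qquad
 \|S_\infty-\ax{\theta_0}\|_{s-2}\le C\eps^2,
\end{equation}
and the integral is absolutely convergent in \(H^{s-1}\).
\end{enumerate}
\end{theorem}

The limit can be read off from the initial temperature.

\begin{theorem}[Terminal profile]\label{thm:2}
In the setting of Theorem~\ref{thm:1}, let \(\Psi_0(x,\cdot)\) be the inverse on \(\mathbb R\) of \(z\mapsto z+\theta_0(x,z)/\gamma\), and let \(\Psi_*=\ax{\Psi_0}\).
\begin{enumerate}
\item[\textup{(i)}] The map \(\Psi_*\) is an increasing \(C^1\) diffeomorphism of \(\mathbb R\), and
\[
 S_\infty(z)=\gamma\bigl(\Psi_*^{-1}(z)-z\bigr).
\]
The function \(\gamma+S_\infty'=\gamma/(\Psi_*'\circ\Psi_*^{-1})\) lies between the minimum and the maximum of \(\gamma+\partial_z\theta_0\).
\item[\textup{(ii)}] The function \(S_2=-\frac1{2\gamma}\partial_z\ax{\Theta_0^2}\) has zero mean, \(\|S_2\|_{s-1}\le C\|\theta_0\|_s^2\), and
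\begin{equation}\label{eq:T2a}
 \|S_\infty-\ax{\theta_0}-S_2\|_{s-3}
 +\|p_\infty-g\beta\partial_z^{-1}(\ax{\theta_0}+S_2)\|_{s-2}\le C\|\theta_0\|_s^3.
\end{equation}
For the solution of the linearized system with datum \((v_0-\ax{v_0},\Theta_0)\),
\begin{equation}\label{eq:T2b}
 S_2=-\partial_z\int_0^\infty\ax{w^{\mathrm{lin}}\Theta^{\mathrm{lin}}}\dd t,
\end{equation}
and the integral is absolutely convergent in \(H^{s-1}\).
\end{enumerate}
\end{theorem}

The last theorem gives the rate for each component.

\begin{theorem}[Sharp decay]\label{thm:3}
There are \(\eps_{\mathrm d}\in(0,\eps_{\mathrm g}]\) and \(C>0\) such that, for \(\eps\le\eps_{\mathrm d}\) and \(t\ge0\),
\begin{align}
 \|\theta(t)-S_\infty\|_r+\|\Theta(t)\|_r&\le C\eps(1+t)^{-\frac{s-r}4},&&0\le r<s,\label{eq:T3a}\\
 \|p(t)-p_\infty\|_r&\le C\eps(1+t)^{-\frac{s-r+1}4},&&0\le r\le s-1,\label{eq:T3p}\\
 \|v(t)\|_r&\le C\eps(1+t)^{-\frac{s-r+3}4},&&0\le r\le s,\label{eq:T3v}\\
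 \|w(t)\|_r&\le C\eps(1+t)^{-\frac{s-r+4}4},&&0\le r\le s-4.\label{eq:T3w}
\end{align}
For each of these five norms and each admissible \(r\), no faster algebraic rate holds uniformly over the data with \(\eps\le\eps_{\mathrm d}\).
\end{theorem}

\begin{remark}
In \cite{LW}, estimates \eqref{eq:T3p}--\eqref{eq:T3w} are proved for \(0\le r\le\max\{0,s-5\}\). The last term of \eqref{eq:T1b} does not appear there, and \eqref{eq:T1d} and \eqref{eq:T2b} are stated with one derivative less. The hypothesis \(\gamma+\partial_z\theta_0\ge\gamma/2\) made there follows from smallness.
\end{remark}

We now outline the proof of Theorem~\ref{thm:1}. Write the system as \(U_t+\cA U=\cN(U)\), and set \(\cK_r=\|\cA U\|_r^2\). Both \(\cA\) and \(\cN\) vanish on the stratified rest states, and Lemma~\ref{lem:rel} is a quantitative form of this fact:
\[
 \|\cN(U)\|_r\le C\|U\|_s\|\cA U\|_r,\qquad -1\le r\le s-1.
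\]
The linear system has an explicit quadratic functional \(\cH_r\) with \(\cH_r'=-2\cK_r\). Hence \(\cH_r'+\frac12\cK_r\le0\) for small nonlinear solutions, with no use of the transport structure. Since \(\cH_s\) is equivalent to the dissipation in \eqref{eq:T1a}, a time weight yields
\[
 \int_0^T(1+t)^{3/2}\cK_{s-1}\dd t\le CX^2,\qquad
 X^2=\sup_{[0,T]}\|U\|_s^2+\int_0^T\cH_s\dd t.
\]
Thus \(\|w\|_{s-1}\) and \(\|\nabla v\|_{L^\infty}\) are integrable in time. The Leibniz remainder in the top-order temperature equation is then in \(L^1_tL^2\), and the energy estimate reads \(X^2\le C(\eps^2+X^3)\). Table~\ref{tab} compares the two arguments.

\begin{table}[H]
\centering\small
\caption{The steps of the two proofs.}\label{tab}
\smallskip
\begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}p{0.19\linewidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
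\textbf{Step}&\textbf{Luo--Wang \cite{LW}}&\textbf{This paper}\\
\midrule
Linear theory&Eigenvalues, kernel bounds, forced response&One energy identity\\
\addlinespace[0.3em]
Time integrability&Spectral energy, weighted products, Wiener norms, pointwise decay&Relative bound and a time weight\\
\addlinespace[0.3em]
Top order&Cross term, mean--fluctuation splitting, case analysis&Leibniz rule, the same for all \(s\ge4\)\\
\addlinespace[0.3em]
Bootstrap&Five quantities, and a further bootstrap for decay&One quantity\\
\addlinespace[0.3em]
Local theory&Quoted from \cite{LWD}&Proved for small data\\
\addlinespace[0.3em]
Cubic remainder&Sobolev expansion of inverse maps&Variance budget\\
\bottomrule
\end{tabularx}
\end{table}

Several ingredients are borrowed. The weight \((\gamma+\theta_z)^{-1}\), which removes the derivative loss, comes from \cite{LWD} and is analogous to the weight of Masmoudi and Wong \cite{MW}. From \cite{LW} we take the multiplier \(\cM\), the inverse-map proof of Theorem~\ref{thm:2}(i), and the plane waves that show optimality. The idea of absorbing vertical transport into a dissipation appears there at low order, with horizontal transport kept as a forcing \cite[Proposition~4.2]{LW}, and our proof of \eqref{eq:T3w} is a variant of that step. Coupling a bounded high-order energy to a decaying lower one is the two-tier method of Guo and Tice \cite{GT}. The use of time-averaged decay for stratified flows follows \cite{ParkS,ParkB,BJPW}. The unknown \(Y\) of Section~\ref{sec:lin} plays the role of Hoff's effective flux \cite{Hoff} and of the good unknown in \cite{BCP,BC}. What we add is the relative bound for the whole nonlinearity up to order \(s-1\), together with the functional \(\cH_r\) that exploits it.

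Section~\ref{sec:pre} contains the product rule and the projected system, and Section~\ref{sec:lin} the linear estimates. Theorems~\ref{thm:1}, \ref{thm:2}, and \ref{thm:3} are proved in Sections~\ref{sec:glob}, \ref{sec:term}, and \ref{sec:dec}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and product estimates}

Frequencies are denoted by \(\xi=(k,m)\), and \(\|\cdot\|_r\) and \((\cdot,\cdot)_r\) are defined with the Fourier weight \(\jb\xi^r=(1+|\xi|^2)^{r/2}\). For pairs, \(\|U\|_r^2=\|v\|_r^2+\|\theta\|_r^2\). We write \(A\lesssim B\) for \(A\le CB\), and \(A\simeq B\) if also \(B\lesssim A\). The constants below are uniform when the Sobolev indices range over bounded sets.

\begin{lemma}\label{lem:prod}
Let \(r\ge-1\), \(\min\{b,a'\}\ge r\), and \(\min\{a+b,a'+b'\}\ge r+\frac32\). Then
\begin{equation}\label{eq:P1}
 \|fh\|_r\lesssim\|f\|_a\|h\|_b+\|f\|_{a'}\|h\|_{b'}.
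\end{equation}
In particular,
\begin{equation}\label{eq:P2}
 \|fh\|_r\lesssim\|f\|_a\|h\|_b\qquad\text{if }-1\le r\le\min\{a,b\},\quad a+b\ge r+\tfrac32.
\end{equation}
For \(r\ge0\), one also has
\begin{equation}\label{eq:P3}
 \|fh\|_r\lesssim\|f\|_{1/2}\|h\|_{r+1/2}+\|f\|_{r+1/2}\|h\|_{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
These bounds are standard. We may assume \(\hat f,\hat h\ge0\). Let \(\xi\) and \(\zeta\) be the frequencies of \(f\) and \(h\). If \(|\xi|\le|\zeta|\), then
\[
 \jb{\xi+\zeta}^r\jb\xi^{-a}\jb\zeta^{-b}\lesssim\jb\xi^{-3/2}+\jb{\xi+\zeta}^{-3/2}.
\]
Indeed, for \(|\xi|\le|\zeta|/2\) use \(\jb{\xi+\zeta}\simeq\jb\zeta\) and \(b\ge r\). Otherwise use \(\jb{\xi+\zeta}\lesssim\jb\xi\simeq\jb\zeta\) and \(a+b>0\). Since \(\jb\cdot^{-3/2}\in\ell^2\), the Cauchy--Schwarz and Young inequalities bound this part of \(fh\) by \(C\|f\|_a\|h\|_b\). The part \(|\xi|>|\zeta|\) is symmetric. Estimate \eqref{eq:P3} follows from \(\jb{\xi+\zeta}^r\lesssim\jb\xi^r+\jb\zeta^r\) and \(H^{1/2}\subset L^4\).
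\end{proof}

We also use Friedrichs' lemma \cite{Fr}. Let \(J_n\) be standard mollifiers, \(b\) a Lipschitz function, and \(h\in L^2\). Then \(b\nabla J_nh-J_n(b\nabla h)\) has \(L^2\) norm at most \(C\|\nabla b\|_{L^\infty}\|h\|_0\) and tends to zero in \(L^2\).

\subsection{The projected system}

Let \(N^2=g\beta\gamma\). Replacing \((t,u,\theta,p,\mu_x,\mu_z)\) by \((Nt,u/N,\theta/\gamma,p/N^2,\mu_x/N,\mu_z/N)\), we assume from now on that \(g\beta=\gamma=1\). Set
\[
 \Pi f=f-\az f,\qquad \cL=-\mu_x\partial_{xx}-\mu_z\partial_{zz},\qquad \cT=\partial_x\partial_z^{-1}.
\]
On functions with zero vertical mean, \(\cL\) and \(\cT\) are commuting symmetric multipliers. The symbol of \(\cL\) is comparable to \(\jb\xi^2\), and that of \(\cT\) is \(k/m=O(\jb\xi)\). Hence \(\cB=\cL^{-1}\cT\) and \(\cM=\cL^{-1}\cT^2\) are bounded on every \(H^r\).

Since \(u\) is divergence free, \(\az{u\cdot\nabla f}=\partial_x\az{vf}\). Thus \eqref{eq:diag} gives \(p_x=\cT\theta-\az{u\cdot\nabla v}\) and
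\begin{equation}\label{eq:wbar}
 w^0=-\cT v,\qquad \bar w=-\az{u\cdot\nabla\theta}=-\az{v\theta_x+w^0\theta_z}.
\end{equation}
System \eqref{eq:PE} is therefore equivalent to
\begin{equation}\label{eq:sys}
 U_t+\cA U=\cN,\qquad \cA U=(\cL v+\cT\theta,\,-\cT v),\qquad \cN=(\cN_1,\cN_2)=-\Pi(u\cdot\nabla U).
\end{equation}

\section{Linear analysis}\label{sec:lin}

All functions in this section have zero vertical mean. For a pair \(U=(v,\theta)\), put \(Y=\cL v+\cT\theta\), so that \(\cA U=(Y,w^0)\). For \(r\in\mathbb R\), define
\begin{equation}\label{eq:HK}
 \cH_r=\|\cL^{-1/2}Y\|_r^2+\|\cM^{1/2}\theta\|_r^2+2\|\cM^{1/2}v\|_r^2,\qquad
 \cK_r=\|Y\|_r^2+\|w^0\|_r^2.
\end{equation}
We first record what these quantities control.

\begin{lemma}\label{lem:coer}
For every \(r\in\mathbb R\),
\begin{gather}
 \cH_r\simeq\|v\|_{r+1}^2+\|\cM^{1/2}\theta\|_r^2\simeq\|v\|_{r+1}^2+\|\cT\theta\|_{r-1}^2\simeq\|v\|_{r+1}^2+\|Y\|_{r-1}^2,\label{eq:C1}\\
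 \|U_x\|_{r-2}^2\lesssim\cH_r\lesssim\|U\|_{r+1}^2,\qquad \cH_r\lesssim\|v\|_{r+1}^2+\cK_{r-1},\label{eq:C2}\\
 \|\cM U\|_r^2+\|U_{xx}\|_{r-4}^2+\|v\|_{r-1}^2+\cH_{r-2}\lesssim\cK_r,\qquad
 \|\nabla v\|_{L^\infty}^2\lesssim\cK_3.\label{eq:C3}
\end{gather}
\end{lemma}

\begin{proof}
The equivalences \eqref{eq:C1} follow from \(\|\cM^{1/2}\theta\|_r=\|\cL^{-1/2}\cT\theta\|_r\), the boundedness of \(\cM\), and the triangle inequality in \(Y=\cL v+\cT\theta\). They imply \eqref{eq:C2}, because \(\theta_x=\partial_z\cT\theta\).

Next, \(\cM v=-\cB w^0\) and \(\cM\theta=\cB Y+w^0\), and \(U_{xx}=\cL\partial_{zz}\cM U\). This bounds the first two terms in \eqref{eq:C3}. We have \(\hat v=-(m/k)\widehat{w^0}\) for \(k\ne0\), and \(\hat v=\hat Y/(\mu_zm^2)\) for \(k=0\). In both cases
\[
 |\hat v|\lesssim\frac{|m|}{1+|k|}\,|\widehat{\cA U}|.
\]
This bounds \(\|v\|_{r-1}\), and then \(\cH_{r-2}\) by \eqref{eq:C1}. By Cauchy--Schwarz it also gives
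\[
 \|\nabla v\|_{L^\infty}\le\sum\jb\xi|\hat v|\lesssim\Bigl(\sum_{k,\ m\ne0}\frac1{(1+|k|)^2m^2}\Bigr)^{1/2}\cK_3^{1/2}\lesssim\cK_3^{1/2}.\qedhere
\]
\end{proof}

The next proposition is all the linear theory we need. Set
\[
 \alpha_r=1+\frac{s-r}2.
\]

\begin{proposition}\label{prop:lin}
Let \(-1\le r\le s-1\). Let \(U\in C([0,T];H^{r+1})\) solve \(U_t+\cA U=F\), with \(\cA U,F\in L^2(0,T;H^r)\).
\begin{enumerate}
\item[\textup{(i)}] The function \(\cH_r\) is absolutely continuous and, with \(C_0\) independent of \(r\),
\begin{equation}\label{eq:L1}
 \cH_r'+\cK_r\le C_0\|F\|_r^2.
\end{equation}
\item[\textup{(ii)}] If \(2C_0\|F\|_r^2\le\cK_r\) almost everywhere, then \(\int_0^T\cK_r\dd t\le2\cH_r(0)\) and
\begin{equation}\label{eq:L2}
 \sup_{[0,T]}(1+t)^{\alpha_r}\cH_r+\int_0^T(1+t)^{\alpha_r}\cK_r\dd t\lesssim\cH_r(0)+\int_0^T\cH_s\dd t.
\end{equation}
\end{enumerate}
\end{proposition}

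\begin{proof}
(i) We compute on each Fourier mode and then sum. The equations give
\[
 v_t=-Y+F_1,\qquad \theta_t=\cT v+F_2,\qquad \cL^{-1}Y_t=-Y+\cM v+F_1+\cB F_2.
\]
The terms of \(\frac12\cH_r'\) that do not contain \(F\) add up to
\[
 -\|Y\|_r^2+(\cM v,\,Y+\cT\theta-2Y)_r=-\|Y\|_r^2-(\cM v,\cL v)_r=-\cK_r.
\]
Therefore
\[
 \tfrac12\cH_r'+\cK_r=(Y+2\cM v,F_1)_r+(\cB Y+\cM\theta,F_2)_r.
\]
By \eqref{eq:C3}, the right-hand side is at most \(C\cK_r^{1/2}\|F\|_r\) in absolute value, and \eqref{eq:L1} follows.

(ii) Now \(\cH_r'+\frac12\cK_r\le0\), which gives the first claim. For \(\lambda>0\), separate the modes with \(\jb\xi^4\le\lambda(1+t)\) from the others. Since \(4(\alpha_r-1)=2(s-r)\), we get
\[
 (1+t)^{\alpha_r-1}\cH_r\le\lambda(1+t)^{\alpha_r}\cH_{r-2}+\lambda^{1-\alpha_r}\cH_s.
\]
As \(\cH_{r-2}\lesssim\cK_r\), a small fixed \(\lambda\) yields
\[
 \bigl((1+t)^{\alpha_r}\cH_r\bigr)'+\tfrac14(1+t)^{\alpha_r}\cK_r\le C\cH_s.
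\]
Integration proves \eqref{eq:L2}.
\end{proof}

\section{Global stability and convergence to a stratified state}\label{sec:glob}

We prove the relative bound and the top-order estimate, use the latter to construct local solutions, and then combine the two.

\subsection{Nonlinear estimates}

The following lemma is the key to the paper. It does not involve the evolution.

\begin{lemma}\label{lem:rel}
Let \(U\) have zero vertical means and \(\|U\|_s\le1\). For \(-1\le r\le s-1\),
\begin{equation}\label{eq:rel}
 \|\cN\|_r+\|\bar w\|_r\lesssim\|U\|_s\,\cK_r^{1/2}.
\end{equation}
In particular, \(\|w\|_r\lesssim\cK_r^{1/2}\).
\end{lemma}

\begin{proof}
Put \(a'=\frac{r+s-1}2\) and \(b'=\frac{r+s-4}2\). By Cauchy--Schwarz in frequency and \eqref{eq:C3},
\[
 \|v\|_{a'}^2+\|U_x\|_{b'}^2\le\|v\|_{r-1}\|v\|_s+\|U_{xx}\|_{r-4}\|U\|_s\lesssim\cK_r^{1/2}\|U\|_s.
\]
We have \(a'\ge r\) because \(r\le s-1\), and \(a'+b'=r+s-\frac52\ge r+\frac32\) because \(s\ge4\). So \eqref{eq:P1}, with \((a,b)=(r-1,s-1)\), gives
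\[
 \|vU_x\|_r\lesssim\|v\|_{r-1}\|U_x\|_{s-1}+\|v\|_{a'}\|U_x\|_{b'}\lesssim\|U\|_s\cK_r^{1/2}.
\]
By \eqref{eq:P2}, \(\|hU_z\|_r\lesssim\|h\|_r\|U\|_s\) for any \(h\). The choice \(h=w^0\) bounds \(w^0U_z\), and hence \(\bar w\) by \eqref{eq:wbar}. The choice \(h=\bar w\) bounds the remaining term of \(\cN\).
\end{proof}

From now on, \(\delta\in(0,1]\) is so small that \(\|U\|_s\le\delta\) implies
\begin{equation}\label{eq:small}
 \|\theta_z\|_{L^\infty}\le\tfrac12,\qquad 2C_0\|\cN\|_r^2\le\cK_r\quad(-1\le r\le s-1).
\end{equation}
It will be decreased finitely many times in Propositions~\ref{prop:top} and~\ref{prop:loc}.

At order \(s\) we use the weighted cancellation of \cite{LWD}. We state it for \(L^2\) solutions of a linear system, so that it also yields uniqueness and continuity in time.

\begin{lemma}\label{lem:weight}
Let \(u\in L^\infty(0,T;W^{1,\infty})\) be divergence free, and put \(D_t=\partial_t+u\cdot\nabla\). Let \(R\ge\frac12\) be Lipschitz on \([0,T]\times\Omega\), and put \(q=1/R\). Let \(f,\phi:[0,T]\to L^2\) be weakly continuous, with zero vertical means and \(f\in L^2_tH^1\). Suppose that
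\begin{equation}\label{eq:W1}
 f_t+\cL f+\cT\phi=F,\qquad D_t\phi-R(\cT f+\chi_x)=G,
\end{equation}
where \(F\in L^2_tH^{-1}\), \(G\in L^1_tL^2\), and \(\chi\in L^2_tL^2\) is independent of \(z\). Then \(e=\int_\Omega(f^2+q\phi^2)\) is absolutely continuous, and
\begin{equation}\label{eq:W2}
 \tfrac12e'+\|\cL^{1/2}f\|_0^2=(F,f)_0+\int_\Omega qG\phi-\frac12\int_\Omega q^2\phi^2D_tR.
\end{equation}
\end{lemma}

\begin{proof}
If \(f,\phi,\chi\) are smooth in space, test the equations with \(f\) and \(q\phi\). The coupling terms add up to
\[
 (\cT\phi,f)_0-(\cT f+\chi_x,\phi)_0=0,
\]
because \(\cT\) is symmetric and \(\az\phi=0\). This gives \eqref{eq:W2}.

In general, \((J_nf,J_n\phi,J_n\chi)\) solves \eqref{eq:W1} with sources \(J_nF\) and
\[
 J_nG+[u,J_n]\cdot\nabla\phi-[R,J_n]\partial_x(\partial_z^{-1}f+\chi).
\]
By Friedrichs' lemma and dominated convergence, the last expression tends to \(G\) in \(L^1_tL^2\). Integrate the mollified identity between any two times and let \(n\to\infty\).
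\end{proof}

For a solution of \eqref{eq:sys}, take \(R=1+\theta_z\) and define
\[
 E=\sum_{\partial\in\{\partial_x,\partial_z\}}\int_\Omega\bigl(|\partial^sv|^2+q\,|\partial^s\theta|^2\bigr).
\]
Since the vertical means vanish, \(E\simeq\|U\|_s^2\) when \(\|U\|_s\le\delta\).

\begin{proposition}\label{prop:top}
If \(\delta\) is small enough, then for every strong solution with \(\|U\|_s\le\delta\) on \([0,T]\), the function \(E\) is absolutely continuous and
\begin{equation}\label{eq:top}
 E'+c\|v\|_{s+1}^2\le C\|U\|_s\cK_{s-1}+C\|U\|_s^2\cK_{s-1}^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write \(\cK=\cK_{s-1}\), and let \(\partial\in\{\partial_x,\partial_z\}\). The pair \((f,\phi)=\partial^sU\) solves \eqref{eq:W1} with \(\chi=\partial^s\az{v\theta}\), \(F=\partial^s\cN_1\), and
\[
 G=-\sum_{j=1}^s\binom sj\partial^jv\,\partial^{s-j}\theta_x-\sum_{j=1}^{s-1}\binom sj\partial^jw\,\partial^{s-j}\theta_z.
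\]
The Leibniz rule is valid here in \(H^{-1}\), by \eqref{eq:P2} and density. Apply \eqref{eq:P2} with \(r=0\) to every term of \(G\) except the first:
\begin{align*}
 \|\partial v\,\partial^{s-1}\theta_x\|_0&\le\|\nabla v\|_{L^\infty}\|\theta\|_s,\\
 \|\partial^jv\,\partial^{s-j}\theta_x\|_0&\lesssim\|\partial^jv\|_{s+1-j}\|\partial^{s-j}\theta_x\|_{j-2}\le\|v\|_{s+1}\|\theta_x\|_{s-2}&&(2\le j\le s),\\
 \|\partial^jw\,\partial^{s-j}\theta_z\|_0&\lesssim\|\partial^jw\|_{s-1-j}\|\partial^{s-j}\theta_z\|_{j-1}\le\|w\|_{s-1}\|\theta\|_s&&(1\le j\le s-1).
\end{align*}
Differentiating the temperature equation in \(z\) gives \(D_tR=Rv_x-v_z\theta_x\). Lemmas~\ref{lem:coer} and~\ref{lem:rel} now show that
\[
 \|G\|_0\lesssim\cH_s+\|U\|_s\cK^{1/2},\qquad
 \|F\|_{-1}\lesssim\|U\|_s\cK^{1/2},\qquad
 \|D_tR\|_{L^\infty}\lesssim\cK^{1/2}.
\]
Since \(\cH_s\lesssim\|v\|_{s+1}^2+\cK\), the right-hand side of \eqref{eq:W2} is at most
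\[
 C\|U\|_s\bigl(\|v\|_{s+1}^2+\cK\bigr)+C\|U\|_s^2\cK^{1/2}.
\]
Sum over \(\partial\) and absorb \(C\delta\|v\|_{s+1}^2\) into the viscous term.
\end{proof}

\subsection{Local solutions}

Local well-posedness holds without smallness \cite{LWD}. For small data it follows quickly from the estimates above, so we include a proof.

\begin{proposition}\label{prop:loc}
If \(\delta\) is small enough, there is \(\delta_0>0\) such that each datum with zero vertical means and \(\|U_0\|_s\le\delta_0\) has a strong solution on \([0,1]\) with \(\|U\|_s\le\delta\). A strong solution on \([0,T]\) with \(\|U\|_s\le\delta\) coincides with every strong solution that has the same datum.
\end{proposition}

\begin{proof}
For \(0<\kappa\le1\), add \(\kappa\cL\theta\) to the left-hand side of the temperature equation in \eqref{eq:sys}. The result is a semilinear heat system. Its right-hand side \(\cN+(-\cT\theta,\cT v)\) has zero vertical mean and is Lipschitz on bounded sets from \(H^\sigma\) to \(H^{\sigma-1}\), for every \(\sigma\ge3\). The usual contraction argument \cite[Chapter~15, \S1]{Taylor} gives a solution \(U^\kappa\) that is continuous in \(H^s\), smooth for \(t>0\), and persists while its \(H^s\) norm is bounded.

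In the proof of Proposition~\ref{prop:top}, the new term adds \(-\kappa\cL\phi\) to \(G\) and \(-\kappa\cL\theta_z\) to \(D_tR\). While \(\|U^\kappa\|_s\le\delta\), its contribution to \eqref{eq:W2} is
\[
 -\kappa\int_\Omega q\phi\,\cL\phi+\frac\kappa2\int_\Omega q^2\phi^2\cL\theta_z\le\kappa(-c+C\delta)\|\phi\|_1^2\le0.
\]
Here we integrated by parts and used \(\|\nabla q\|_{L^\infty}+\|\cL\theta_z\|_0\lesssim\delta\) and \(H^1\subset L^4\). So \eqref{eq:top} holds uniformly in \(\kappa\). Since \(\cK_{s-1}\lesssim\|v\|_{s+1}^2+\|\theta\|_s^2\), it implies \(E'+c\|v\|_{s+1}^2\le CE\) for small \(\delta\). For small \(\delta_0\), Gronwall's inequality shows that \(U^\kappa\) exists on \([0,1]\), with \(\|U^\kappa\|_s\le\delta\) and \(v^\kappa\) bounded in \(L^2_tH^{s+1}\).

As \(U^\kappa_t\) is bounded in \(L^\infty_tH^{s-2}\), a subsequence converges in \(C([0,1];H^{s-1})\) as \(\kappa\to0\). The limit \(U\) solves \eqref{eq:sys}, obeys the same bounds, and is weakly continuous in \(H^s\). This regularity suffices to apply Lemma~\ref{lem:weight} to \(\partial^sU\) as above, so \(E\) is continuous. The vector with components \(\partial^sv\) and \(q^{1/2}\partial^s\theta\), \(\partial\in\{\partial_x,\partial_z\}\), is thus weakly continuous in \(L^2\) and has continuous norm. Hence \(U\in C([0,1];H^s)\).

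For uniqueness, let \(U^*\) be another strong solution. Then \((f,\phi)=U^*-U\) solves \eqref{eq:W1} with transport field \(u^*\), with \(R=1+\theta_z\), and with
\[
 \chi=\az{v^*\theta^*-v\theta},\qquad G=-f\theta_x,\qquad
 F=-\Pi\bigl(u^*\cdot\nabla f+fv_x-(\cT f+\chi_x)v_z\bigr).
\]
By \eqref{eq:P2}, \(\|\chi\|_0+\|G\|_0+\|F\|_{-1}\le C_*e^{1/2}\), where \(C_*\) depends on the two solutions. Then \eqref{eq:W2} and Young's inequality give \(e'\le C_*'e\), so \(e\equiv0\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

We may assume \(\eps>0\). Consider a strong solution with \(\|U\|_s\le\delta\) on \([0,T]\), and set
\[
 X(T)^2=\sup_{[0,T]}\|U\|_s^2+\int_0^T\cH_s\dd t.
\]
By \eqref{eq:small}, Proposition~\ref{prop:lin}(ii) applies with \(F=\cN\). Take \(r=s-1\), so that \(\alpha_r=\frac32\) and \(\cH_r(0)\lesssim\|U_0\|_s^2\). We obtain
\[
 \int_0^T\cK_{s-1}\dd t\lesssim\eps^2,\qquad
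 \int_0^T\cK_{s-1}^{1/2}\dd t\lesssim\Bigl(\int_0^T(1+t)^{3/2}\cK_{s-1}\dd t\Bigr)^{1/2}\lesssim X(T).
\]
Integrating \eqref{eq:top} and using \(\cH_s\lesssim\|v\|_{s+1}^2+\cK_{s-1}\), we conclude that
\begin{equation}\label{eq:X}
 X(T)^2\le C_1\bigl(\eps^2+X(T)^3\bigr),
\end{equation}
with \(C_1\ge1\) independent of \(T\). The function \(X\) is continuous, and \(X(0)\le\eps\). If \(\eps_{\mathrm g}\) is small, \eqref{eq:X} excludes the value \(2C_1^{1/2}\eps\), so \(X(T)\le2C_1^{1/2}\eps\le\delta_0\). Proposition~\ref{prop:loc} then extends the solution to \([0,T+1]\) with \(\|U\|_s\le\delta\). By induction the solution is global. It is unique, and \(1+\theta_z\ge\frac12\). The bound on \(X\) is \eqref{eq:T1a}, by \eqref{eq:C1} and \(\cM^{1/2}\theta=\cM^{1/2}\Theta\).

We can now use \eqref{eq:L2} for every \(-1\le r\le s-1\):
\begin{equation}\label{eq:M1}
 \sup_{t\ge0}(1+t)^{\alpha_r}\cH_r+\int_0^\infty(1+t)^{\alpha_r}\cK_r\dd t\lesssim\eps^2.
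\end{equation}
By \eqref{eq:sys}, Lemma~\ref{lem:rel}, and Cauchy--Schwarz, it follows that
\begin{equation}\label{eq:M2}
 \int_t^\infty\bigl(\|\theta_t\|_r+\|w\|_r\bigr)\dd\tau\lesssim\int_t^\infty\cK_r^{1/2}\dd\tau\lesssim\eps(1+t)^{-\frac{s-r}4}.
\end{equation}
With \(r=s-1\), this bounds three of the terms in \eqref{eq:T1b}, since \(\|\nabla v\|_{L^\infty}\lesssim\cK_3^{1/2}\) and, by the one-dimensional embedding, \(\|\bar w\|_{W^{2,\infty}}\lesssim\|w\|_3\). For the fourth term, \(s-\frac34>3\) gives
\[
 \|w^0\|_{W^{2,\infty}}\lesssim\|w^0\|_{s-1}^{3/4}\|w^0\|_s^{1/4}
 \lesssim(1+t)^{-9/16}\bigl((1+t)^{3/2}\cK_{s-1}\bigr)^{3/8}\cH_s^{1/8}.
\]
H\"older's inequality in time, with exponents \(2,\frac83,8\), completes the proof of (i).

By \eqref{eq:M2}, \(\theta(t)\) has a limit \(S_\infty\) in \(H^{s-1}\subset C^1\). By \eqref{eq:M1} and Lemma~\ref{lem:coer},
\[
 \|v\|_s^2+\|\theta_x\|_{s-3}^2\lesssim\cH_{s-1}\longrightarrow0.
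\]
So \(S_\infty\) depends only on \(z\), and \((0,0,S_\infty,p_\infty)\) is an equilibrium. The zero mean, the bound \(1+\theta_z\ge\frac12\), and, by weak compactness, the bound \(\|\theta\|_s\lesssim\eps\) pass to the limit. Interpolation gives \(\theta(t)\to S_\infty\) in \(H^r\) for all \(r<s\). By \eqref{eq:diag},
\[
 \|w\|_{s-1}\lesssim\|v\|_s,\qquad \|p-p_\infty\|_r\lesssim\|\theta-S_\infty\|_r+\|v\|_s^2,
\]
which proves \eqref{eq:T1c}. Finally, \eqref{eq:diag} gives \(\ax w=0\), so
\[
 \partial_t\ax\theta=-\partial_z\ax{w\Theta}.
\]
Since \(\int_0^\infty\|w\Theta\|_{s-1}\dd t\lesssim\eps^2\) by (i), integration in time gives \eqref{eq:T1d}. \qed

\section{The terminal profile and its expansion}\label{sec:term}

Part (i) of Theorem~\ref{thm:2} is proved as in \cite[Section~5]{LW}. For part (ii), the bound on \(w\) in \(L^1_tH^{s-1}\) lets us use the budget of temperature variance.

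\begin{proof}[Proof of Theorem~\ref{thm:2}]
(i) The label \(\Phi=z+\theta\) is \(C^1\), is transported by \(u\), and has \(\Phi_z\ge\frac12\). Let \(\Psi(t,x,\cdot)\) be its inverse in \(z\). By \eqref{eq:diag}, \(u=(\psi_z,-\psi_x)\) for the periodic function \(\psi=\partial_z^{-1}v+\az{v\theta}\). Differentiating \(\Phi(t,x,\Psi(t,x,\eta))=\eta\) gives
\[
 \Psi_t=w(t,x,\Psi)-v(t,x,\Psi)\Psi_x=-\partial_x\bigl[\psi(t,x,\Psi)\bigr].
\]
Hence \(\ax{\Psi(t)}=\Psi_*\) for all \(t\). Since \(\theta(t)\to S_\infty\) uniformly and \(\Phi_z\ge\frac12\), the maps \(\Psi(t)\) converge uniformly to the inverse of the diffeomorphism \(z+S_\infty\). That inverse is therefore \(\Psi_*\). The bounds on \(1+S_\infty'\) hold because \(\Psi_*'\) is an average of values of \((1+\partial_z\theta_0)^{-1}\).

(ii) The function \(S_2\) is a derivative, so it has zero mean, and its bound follows from the algebra property of \(H^s\). By (i), \(S_\infty\) does not depend on \(v_0\). To prove \eqref{eq:T2a} we may thus take \(v_0=0\), so that \(\eps=\|\theta_0\|_s\). With \(S=\ax\theta\), we have
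\[
 \Theta_t+u\cdot\nabla\Theta+(1+S_z)w=-S_t.
\]
Multiply by \(\Theta\) and average in \(x\):
\[
 \tfrac12\partial_t\ax{\Theta^2}+\ax{w\Theta}=-S_z\ax{w\Theta}-\tfrac12\partial_z\ax{w\Theta^2}.
\]
The right-hand side has \(H^{s-2}\) norm at most \(C\eps^2\|w\|_{s-1}\). Using \eqref{eq:T1b} and \(\Theta(t)\to0\), we obtain
\[
 \Bigl\|\int_0^\infty\ax{w\Theta}\dd t-\tfrac12\ax{\Theta_0^2}\Bigr\|_{s-2}\lesssim\eps^3.
\]
Together with \eqref{eq:T1d}, this gives both bounds in \eqref{eq:T2a}.

The linear solution, defined mode by mode, satisfies \(\frac12(\|U\|_s^2)'+\|\cL^{1/2}v\|_s^2=0\). Proposition~\ref{prop:lin}(ii) with \(F=0\) and \eqref{eq:C2} then give \(\int_0^\infty\cH_s\dd t\lesssim\eps^2\), and hence \eqref{eq:M1} for this solution. Consequently \(w^{\mathrm{lin}}=-\cT v^{\mathrm{lin}}\) lies in \(L^1(0,\infty;H^{s-1})\). Also, \(\Theta^{\mathrm{lin}}\) is bounded in \(H^s\) and, having zero horizontal mean, tends to zero in \(L^2\). Integrating \(\partial_t(\Theta^{\mathrm{lin}})^2=-2w^{\mathrm{lin}}\Theta^{\mathrm{lin}}\) proves \eqref{eq:T2b}.
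\end{proof}

\begin{remark}
The variational characterization of \(S_\infty\) follows from (i) as in \cite[Proposition~5.1]{LW}. Let \(\vartheta\in C^1(\Omega)\) satisfy \(\az\vartheta=0\) and \(1+\vartheta_z>0\), and let \(\Psi_\vartheta\) be the vertical inverse of \(z+\vartheta\). The substitution \(\eta=z+\vartheta\) gives
\[
 \int_0^{L_z}(\eta-\Psi_\vartheta)^n\dd\eta=\int_0^{L_z}\vartheta^n\dd z\qquad(n=1,2).
\]
The distribution of \(z+\vartheta\) modulo \(L_z\) has density \(L_z^{-1}\partial_\eta\ax{\Psi_\vartheta}\). If it equals that of \(z+\theta_0\), then \(\ax{\Psi_\vartheta}-\Psi_*\) is constant, and the case \(n=1\) shows that the constant is zero. The case \(n=2\) and orthogonality then give \(\|\vartheta\|_0^2=\|S_\infty\|_0^2+\|\Psi_\vartheta-\Psi_*\|_0^2\). So \((0,S_\infty)\) is the only minimizer of \(\|v\|_0^2+\|\vartheta\|_0^2\) among such states.
\end{remark}

\section{Sharp decay rates}\label{sec:dec}

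Three of the four upper bounds can be read off from \eqref{eq:M1}--\eqref{eq:M2}. For \(w\), these give the sharp rate in a time-averaged form, and one more application of \eqref{eq:L1} makes it pointwise.

\begin{proof}[Proof of \eqref{eq:T3a}--\eqref{eq:T3v}]
By \eqref{eq:M2},
\begin{equation}\label{eq:th}
 \|\theta(t)-S_\infty\|_r\lesssim\eps(1+t)^{-\frac{s-r}4}\qquad(-1\le r\le s-1).
\end{equation}
Interpolation with the uniform \(H^s\) bound extends this to \(r\le s\). Since \(\Theta\) is an orthogonal projection of \(\theta-S_\infty\), we obtain \eqref{eq:T3a}. Estimate \eqref{eq:T3v} follows from \(\|v\|_r^2\lesssim\cH_{r-1}\) and \eqref{eq:M1}. The gradient of \(\partial_z^{-1}(\theta-S_\infty)\) is \((\cT\theta,\theta-S_\infty)\), so for \(0\le r\le s-1\),
\[
 \|p-p_\infty\|_r\lesssim\|\theta-S_\infty\|_{r-1}+\|\cT\theta\|_{r-1}+\|v\|_s\|v\|_r
 \lesssim\|\theta-S_\infty\|_{r-1}+\cH_r^{1/2}.
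\]
Now \eqref{eq:T3p} follows from \eqref{eq:th} and \eqref{eq:M1}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:T3w}]
Let \(0\le r\le s-4\). Put \(Z=\ax U\), \(S=\ax\theta\), and \(\widetilde U=U-Z\), and write
\[
 u\cdot\nabla U=wZ_z+Q,\qquad Q=(Q_1,Q_2)=vU_x+w\widetilde U_z.
\]
We first show that
\begin{equation}\label{eq:Q}
 \int_0^\infty(1+t)^{\alpha_r+1}\|Q\|_r^2\dd t\lesssim\eps^4.
\end{equation}
By \eqref{eq:P3}, \eqref{eq:C3}, and Lemma~\ref{lem:rel},
\[
 \|Q\|_r\lesssim\sum_{(j,l)}\bigl(\cK_{j+1}^{1/2}\|U_x\|_l+\cK_j^{1/2}\|\widetilde U\|_{l+1}\bigr),
\]
where \((j,l)\) is \((\frac12,r+\frac12)\) or \((r+\frac12,\frac12)\). Bound \(\|U_x\|_l\lesssim\cH_{l+2}^{1/2}\) by \eqref{eq:M1}, and \(\widetilde U\) by \eqref{eq:T3a} and \eqref{eq:T3v}. Each term is then at most \(C\eps(1+t)^{-(s-n)/4}\cK_i^{1/2}\), with \(i+n=r+2\) and \(0\le i\le s-1\). Since
\[
 \alpha_r+1-\frac{s-n}2=3-\frac i2\le\alpha_i,
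\]
estimate \eqref{eq:Q} follows from \eqref{eq:M1}.

Next let \(h=\cT w^0\), so that \(w_x=h_z+\bar w_x\). Integration by parts in \(z\) and \eqref{eq:wbar} give
\[
 \cT(wZ_z)=\Pi(hZ_z)-\partial_z^{-1}(hZ_{zz})+\bar w_xZ,\qquad
 \bar w_x=\az{hS_{zz}}-\partial_x\az{Q_2}.
\]
Since \(\|Z\|_s\lesssim\eps\), estimate \eqref{eq:P2} yields
\[
 \|\cT\cN\|_{r-1}\lesssim\eps\|h\|_{r-1}+\|Q\|_r.
\]
Apply \eqref{eq:L1} at order \(r-1\) to the pair \(\cT U\), whose source is \(\cT\cN\), and denote its functional by \(\cH^\sharp\). Its dissipation is \(\|\cT Y\|_{r-1}^2+\|h\|_{r-1}^2\), which absorbs the term in \(h\) if \(\eps_{\mathrm d}\) is small, uniformly in \(r\). Thus \((\cH^\sharp)'\le C\|Q\|_r^2\). By \eqref{eq:C1},
\[
 \cH^\sharp\simeq\|w^0\|_r^2+\|\cT Y\|_{r-2}^2\lesssim\cK_r.
\]
Therefore \(\cH^\sharp(0)\lesssim\eps^2\) and
\[
 \bigl((1+t)^{\alpha_r+1}\cH^\sharp\bigr)'\le C(1+t)^{\alpha_r}\cK_r+C(1+t)^{\alpha_r+1}\|Q\|_r^2.
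\]
By \eqref{eq:M1} and \eqref{eq:Q}, \(\|w^0\|_r^2\lesssim\eps^2(1+t)^{-\alpha_r-1}\). This is \eqref{eq:T3w} for \(w^0\). Finally, \eqref{eq:wbar}, \eqref{eq:P2}, \eqref{eq:T3a}, and \eqref{eq:T3v} give
\[
 \|\bar w\|_r\lesssim\|v\|_r\|\Theta\|_{s-1}+\eps\|w^0\|_r\lesssim\eps^2(1+t)^{-\frac{s-r+4}4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:3}]
We use the plane waves of \cite[Proposition~6.1]{LW}. Fix \(k=2\pi/L_x\) and \(\eps\in(0,\eps_{\mathrm d}]\). For a large vertical frequency \(m>0\), the larger root \(\lambda\) of
\[
 \lambda^2+(\mu_xk^2+\mu_zm^2)\lambda+k^2/m^2=0
\]
is real and negative, with \(|\lambda|\simeq m^{-4}\). Set
\[
 \theta=Ae^{\lambda t}\cos(kx+mz),\qquad v=\frac{m\lambda}k\,\theta,\qquad w=-\lambda\theta,\qquad p=\partial_z^{-1}\theta.
\]
Since \(kv+mw=0\), the field \(u\) is divergence free and the transport terms vanish. The momentum equation reduces to the equation for \(\lambda\), and \(\az{v\theta}\) and \(\az{v^2}\) do not depend on \(x\). So this is a solution of \eqref{eq:PE}--\eqref{eq:diag}, with \(S_\infty=0\) and \(\Theta=\theta\).

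Choose \(A\simeq\eps m^{-s}\) so that the datum has size \(\eps\). At the time \(t=1/|\lambda|\simeq m^4\),
\[
 \|\theta\|_r\simeq m\|p\|_r\simeq m^3\|v\|_r\simeq m^4\|w\|_r\simeq\eps m^{r-s}\simeq\eps(1+t)^{-\frac{s-r}4}.
\]
Letting \(m\to\infty\) shows that none of the exponents in \eqref{eq:T3a}--\eqref{eq:T3w} can be increased.
\end{proof}

\end{document}
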